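\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CA}{\mathcal A}
\newcommand{\CT}{\mathcal T}
\newcommand{\calD}{\mathcal D}
\newcommand{\BZ}{\mathbb Z}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title{Deciding the type of a curve in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide in linear time whether two closed curves in a surface are of the same type, with a constant polynomial in the Euler characteristic. For curves given by straight-line programs, the running time is polynomial in the Euler characteristic and the size of the programs.
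\end{abstract}

\maketitle

\section{Introduction}

The problem of deciding whether an automorphism takes one given element of a group to another was solved for free groups by Whitehead \cite{Wh} and for surface groups by Levitt and Vogtmann \cite{LV}. Souto and Vo \cite{SV} proved that on each fixed surface it can be solved in polynomial time. They enumerate all simple multicurves up to a certain length, and so the degree of their polynomial grows with the surface. For filling curves in genus $g$ with $b$ boundary components they obtain degree $18g+6b-14$.

Some neighbouring problems have much faster solutions. Free homotopy can be tested in linear time \cite{LR}. It can also be tested in polynomial time for words given by \emph{straight-line programs} \cite{Sch,CLMP}. Such a program is a list of variables, each defined to be a letter or the product of two earlier variables, so the word it describes can be exponentially longer than the program. The type of a \emph{simple} curve can be found in time polynomial in the genus and the logarithm of its length \cite{EN,La}, but those methods depend on the curve being embedded. See \cite{Ka} for compressed orbit problems in free groups.

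We show that the orbit problem for arbitrary elements of a surface group admits bounds of both kinds.

\begin{theorem}\label{thm-aut}
Let $\Sigma$ be a closed orientable connected surface of genus $g\ge2$, and let $\gamma,\eta\in\pi_1(\Sigma)$ be written in the standard generators. One can decide whether there is $\phi\in\Aut(\pi_1(\Sigma))$ with $\phi(\gamma)=\eta$, and find one if so, in time $O(g^Cn)$ for words of length at most $n$, and in time $O((gs)^C)$ for straight-line programs of size at most $s$.
\end{theorem}

Here and below $C$ and the implied constants are universal, and the surface is part of the input. The algorithms are deterministic and run on a random access machine with logarithmic word size. Automorphisms and mapping classes are returned as straight-line programs for the images of the generators.

Two curves are \emph{of the same type} if they lie in one orbit of the full mapping class group $\Map^\pm(\Sigma)$. Theorem \ref{thm-aut} follows from our main result and its proof.

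\begin{theorem}\label{thm-main}
There is an algorithm which, given a compact orientable connected surface $\Sigma$ with Euler characteristic $\chi<0$ and two curves $\gamma,\eta$, decides whether they are of the same type and, if so, finds $\phi\in\Map^\pm(\Sigma)$ with $\phi(\gamma)=\eta$. If $\gamma$ fills, it lists all such $\phi$. Its running time is
\begin{enumerate}
\item $O(|\chi|^C\,n)$ if the curves are given by words of length at most $n$, and
\item $O((|\chi|\,s)^C)$ if they are given by straight-line programs of size at most $s$.
\end{enumerate}
\end{theorem}

As in \cite{SV}, we produce a list of candidate mapping classes and test each of them. The length of our list, however, is independent of the curves. We use $\gamma$ to measure the surface, the length of a path being the number of times it crosses $\gamma$. This length is convex in normal coordinates, so shortest arcs can be found by linear programming. Cutting along shortest arcs, with a natural rule for breaking ties, gives a few triangulations which any $\phi$ must respect. On a closed surface we first list the shortest closed curves and cut along one of them.

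The linear programs ask for a number of intersection numbers which is polynomial in $|\chi|$ and $\log n$. Computing each one separately would lose a power of $\log n$ in (1). We avoid this loss by splitting the computation at the self-crossings of $\gamma$, and using the fact that there are few embedded paths.

\begin{remark}
The dependence on $n$ is optimal, since every letter must be read to distinguish the $n$-th power of a generator from a word differing from it in one letter. The dependence on the surface is surely not optimal. Our $C$ is large, and we do not know whether time $O(n+|\chi|)$ is possible.
\end{remark}

Section \ref{sec-prelim} contains terminology and a formula for intersection numbers. Section \ref{sec-routines} collects the basic routines. In section \ref{sec-short} we find shortest arcs and curves, and in section \ref{sec-alg} we prove the theorems.

\section{Preliminaries}\label{sec-prelim}

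\subsection{Terminology}
We orient $\Sigma$ and set $\xi=1+|\chi|$. A \emph{curve} is a conjugacy class in $\pi_1(\Sigma)$; for unoriented curves one tests both $\eta$ and $\eta^{-1}$. We may also run the algorithm a second time after applying a fixed reflection to $\gamma$. Thus from now on homeomorphisms preserve orientation. They may permute boundary components.

A curve is \emph{essential} if it is neither trivial nor homotopic into the boundary. A \emph{multicurve} is a nonempty finite sum of essential curves with positive integer weights. Its components need not be simple, disjoint or primitive. It \emph{fills} if its geometric intersection number $\iota$ with every essential simple curve is positive. Equivalently, its geodesic representative cuts $\Sigma$ into discs and boundary annuli. An essential curve $\gamma$ determines, up to isotopy, a subsurface $\Sigma(\gamma)$. This is an annulus if $\gamma$ is a power of a simple curve, and otherwise it is the $\pi_1$-injective subsurface which $\gamma$ fills. See \cite{FM} for background.

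If $\Sigma$ has boundary, we choose a boundary component $\partial_0$ and a point $*\in\partial_0$, and regard the other components as cusps. In proofs, but never in algorithms, we use a hyperbolic metric for which $\partial_0$ is geodesic, and we draw curves and arcs as geodesics. The vertices of a \emph{triangulation} $\CT$ are $*$ and the cusps, so that $\CT$ has $O(\xi)$ edges. A path is recorded by its \emph{word}, the sequence of edges it crosses together with the directions of crossing. Words are always reduced. We write $|\Gamma|_\CT$ for the total word length of a multicurve $\Gamma$.

\begin{lemma}\label{lem-peripheral}
Suppose that $\Sigma$ has boundary.
\begin{enumerate}
\item Assume that $\Sigma$ has positive genus, and let $\sigma,\sigma'$ be nontrivial deck transformations preserving different boundary components of the universal cover. If $\beta$ is an essential simple curve, then $\iota(\sigma\sigma',\beta)$ is twice the number of lifts of $\beta$ separating these components. In particular $\sigma\sigma'$ is essential.
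\item Let $\sigma\neq1$ be peripheral. Let $\tilde a$ be a lift of an essential simple curve or, if $\sigma$ is parabolic, of a simple loop at $*$. Then a geodesic segment crosses at most two of the translates $\sigma^k\tilde a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the tree dual to $\beta$, each of $\sigma,\sigma'$ fixes exactly one vertex. The translation length of their product is twice the distance between these vertices. The distance is positive for some $\beta$ because the essential simple curves together fill $\Sigma$. This proves (1).

In (2), the translates cut off regions not containing the fixed points of $\sigma$. These regions cannot be nested, because $\sigma$-orbits converge to the fixed points. So they are disjoint, and a segment crossing $\sigma^k\tilde a$ has an endpoint in the $k$-th region.
\end{proof}

\subsection{Normal coordinates and intersection numbers}
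The following applies to $\Sigma$, and also to $\Sigma$ cut along some edges of $\CT$. Let $\CA$ be the cone of nonnegative weights $x=(x_e)$ on the edges which satisfy the triangle inequalities. A rational $x\in\CA$ is the coordinate vector of a weighted system $\lambda_x$ of disjoint simple normal curves and arcs, the arcs ending on boundary edges.

For vertices $p,q$ in the universal cover, let $\rho(p,q)$ be the weight of the leaves of $\tilde\lambda_x$ separating them. If the edge $e=[u,v]$ lies between $p$ and $q$, where we allow $p$ or $q$ to be an endpoint of $e$, then
\begin{equation}\label{eq-ptolemy}
\rho(p,q)=\max\{\rho(p,u)+\rho(v,q),\ \rho(p,v)+\rho(u,q)\}-x_e .
\end{equation}
This is the tropical Ptolemy relation \cite{FG}. It is checked leaf by leaf, noting that leaves separating $\{p,u\}$ from $\{q,v\}$ and leaves separating $\{p,v\}$ from $\{q,u\}$ cannot both be present.

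The \emph{table} of a word consists of the four numbers $\rho(p,q)$, with $p$ an endpoint of the first edge of a lift of the word and $q$ an endpoint of the last. By \eqref{eq-ptolemy}, the table of a product is obtained from those of the factors in $O(1)$ arithmetic operations. If $e=[u,v]$ crosses the axis of $\gamma$, then
\begin{equation}\label{eq-closed}
\iota(\gamma,\lambda_x)=\max\Big\{\rho(u,\gamma v),\ \rho(v,\gamma u),\ \tfrac12\big(\rho(u,\gamma u)+\rho(v,\gamma v)\big)\Big\}-x_e .
\end{equation}
Indeed, \eqref{eq-ptolemy} is a max-plus linear recursion for $(\rho(u,\gamma^ju),\rho(u,\gamma^jv))$. The left side of \eqref{eq-closed} is its growth rate and the right side is its largest cycle mean.

Part (1) of the next lemma is a combinatorial form of the familiar convexity of length functions; compare \cite[Appendix A]{Mi}.

\begin{lemma}\label{lem-convex}
Let $w$ be a word with $k\ge1$ letters.
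\begin{enumerate}
\item Each entry of the table of $w$ is a maximum of linear forms in $x$ with half-integer coefficients of size $O(k)$. If $w$ is closed, the same holds for $\iota(w,\lambda_x)$.
\item There is a function $\nu_w$, the minimum of $O(k^2)$ explicit linear forms, such that $w$ occurs in $\lambda_x$ if and only if $\nu_w(x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction from \eqref{eq-ptolemy} and \eqref{eq-closed}. For (2), parametrise by $t\in(0,x_e)$ the leaves crossing the first edge $e$. Each turn of $w$ imposes on $t$ an upper or a lower bound which is linear in $x$. Let $\nu_w$ be the least difference between an upper and a lower bound.
\end{proof}

\section{Some things we can do fast}\label{sec-routines}

We treat the two kinds of input together, calling them \emph{explicit} and \emph{compressed}. In both cases $n\ge2$ bounds the total length of the input words, so that $\log n=O(s)$ in the compressed case. We write $\Pol$ for a polynomial with universal coefficients, which may change from line to line.

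A quantity is \emph{small} if it is at most $\Pol(\xi)$, and \emph{moderate} if it is at most $\Pol(\xi,\log n)$. An algorithm is \emph{fast} if it takes time $\Pol(\xi)\,n$ on explicit input and $\Pol(\xi,s)$ on compressed input. We may compose a fixed number of fast algorithms, and we may run one for each of a small number of choices.

\subsection*{(R1) Manipulate words}
The following operations are fast: free and cyclic reduction, testing conjugacy in a free group and finding a conjugator, counting the occurrences of a word of small length, and lifting a word to a small immersed graph. For explicit words this is string matching. For programs see \cite{Sch,Lo}. Passing between cell decompositions which cross a small number of times is a substitution by words of small length. It is fast, and we do it without comment.

By \cite{MSU}, one can maintain a family of words of length at most $N$ under concatenation, splitting and equality tests, at deterministic cost $\Pol(\log N,\log t)$ for the $t$-th operation. Binary search gives longest common prefixes. If we keep the inverse of each word too, it gives reduced products. We call all these \emph{string operations}. Storing the words also in persistent balanced trees, we can export them as programs or print them in time linear in their length.

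\subsection*{(R2) Trace normal curves}
Given $x\in\CA$, one can find the distinct components of $\lambda_x$, their weights, and programs for their words, in time polynomial in $\xi$ and the bit size of $x$. One can also find the position along an arc of its $j$-th crossing with a given edge. See \cite{EN,SSS}. Conversely, one recovers normal coordinates from a program by counting letters.

\subsection*{(R3) Change the triangulation}
Lackenby and Yazdi \cite[Theorem 1.6]{LY} give an algorithm which connects ideal triangulations $\CT,\CT'$ by flips and powers of Dehn twists, each twisting curve meeting each current edge at most three times. Its input is the normal coordinates of $\CT'$, and it takes time $\Pol(\xi,\log\iota(\CT,\CT'))$. Each move is a substitution with a short program. We therefore get programs of that size translating words in both directions.

To apply this in our setting, glue a punctured monogon to $\partial_0$ and regard $*$ as a puncture. After conjugating the substitution so that it fixes the loop around the new puncture and preserves $\pi_1(\Sigma)$, it also translates paths ending on $\partial_0$.

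Suppose that we have programs for disjoint arcs which cut $\Sigma$ into polygons with at most one cusp each. Comparing words gives the order of their ends at each vertex, and hence the polygons. We \emph{fill in} a triangulation by joining all corners of each polygon to its cusp or, if it has none, to its first corner. The diagonals are products of the given arcs. An arc to a cusp is found by cyclically reducing the boundary of its polygon.

Now let $a$ be a simple loop at $*$, given by a program. In polynomial time we can \emph{insert} it. By this we mean finding a triangulation $\CT'$ which contains $a$ and all edges of $\CT$ not crossing $a$, and which satisfies
\begin{equation}\label{eq-insert}
|\Gamma|_{\CT'}\le\Pol(\xi)\,\big(|\Gamma|_\CT+\iota(\Gamma,a)\big)
\end{equation}
for every multicurve $\Gamma$. As in \cite{Ha}, cut the edges of $\CT$ where they cross $a$, and drag the loose ends along $a$ to its initial point. Together with $a$, the resulting disjoint arcs cut $\Sigma$ into discs. Each crosses $\Gamma$ at most $|\Gamma|_\CT+2\iota(\Gamma,a)$ times. Pieces of edges on opposite sides of a rectangle of $\Sigma\setminus(\CT\cup a)$ give isotopic arcs. So we need only the $O(\xi)$ pieces bordering the other regions, and (R2) gives programs for their arcs. Discard trivial arcs and repetitions, and fill in.

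\subsection*{(R4) Minimise a convex function}
Let $F$ be a maximum of linear forms with half-integer coefficients of moderate bit size, and suppose that we can evaluate $F$ at rational points of $\CA$. We can then find a form which is maximal at a given $x\in\CA$. To do so, take finite differences near
\[
x+(\epsilon+\epsilon^2,\ \epsilon+\epsilon^3,\ \dots)
\]
for a sufficiently tiny $\epsilon>0$, whose bit size can be taken polynomial. Thus we have a separation oracle for the epigraph of $F$.

Let $P\subset\CA$ be a rational polyhedron with a description of moderate size. The ellipsoid method \cite[\S\S6.4--6.5]{GLS} minimises $F$ on $P$. It also maximises a minimum of explicit linear forms on a sublevel set $P\cap\{F\le m\}$, and finds points spanning the affine hull of that set. For a family depending affinely on at most two parameters, with bounded sublevel sets, one can optimise over integer values of the parameters \cite[\S6.7]{GLS}. All this takes moderate time, apart from the evaluations of $F$.

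\subsection*{(R5) Compute many intersection numbers}

\begin{lemma}\label{lem-oracle}
Let $\Gamma$ be a multicurve in a triangulated surface with boundary. There is a fast algorithm which evaluates $\iota(\Gamma,\lambda_x)$ at a moderate number of vectors $x$ of moderate bit size. Each vector may depend on the earlier answers.
\end{lemma}

\begin{proof}
For compressed input, compute the table of every variable and use \eqref{eq-closed}. Suppose that the input is explicit, and set $\ell=\lfloor n^{\kappa/\xi}\rfloor$, where $\kappa>0$ is a universal constant chosen below. For every fixed $j$ we have
\begin{equation}\label{eq-absorb}
(\log n)^j\le(j\xi/\kappa)^j\,n^{\kappa/\xi}\le\Pol(\xi)\,\ell .
\end{equation}
It therefore suffices to use $O(n/\ell)$ arithmetic operations per vector, after fast preprocessing. If $\ell=1$, the direct computation does this. Assume that $\ell\ge2$.

Call a word \emph{embedded} if it is the word of an embedded path. Such a word is determined by the number of segments at each corner of each triangle, its first and last letters, and the positions of the endpoints on those edges. So the embedded words with at most $\ell$ letters can be listed in time $(\ell+1)^{O(\xi)}$. Let $\calD$ consist of these words and their one-letter extensions. Choose $\kappa\le1/6$ so that $|\calD|\le n^{1/6}$ and a search tree for $\calD$ can be built in time $O(n)$.

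Read each component of $\Gamma$ and cut it into \emph{blocks}, ending a block as soon as it is not embedded or has $\ell$ letters. Each component may have one leftover block. All blocks belong to $\calD$. A \emph{stretch} runs from one non-embedded block to the next in cyclic order, and includes both. A component without non-embedded blocks counts as a single stretch.

There are $O(|\calD|^3)=O(n/\ell)$ different stretches with at most three blocks. Store each of them once, with its multiplicity. In any other stretch, at least a quarter of the blocks are embedded and have $\ell$ letters. Each such block lies in only one stretch. Altogether the stored stretches contain $O(n/\ell)$ blocks.

Let $r(w)$ be the entry of the table of $w$ belonging to the two left endpoints. If $u$ is not embedded, then
\[
r(w_1uw_2)=r(w_1u)+r(uw_2)-r(u).
\]
Indeed, a leaf contributes equally to the two sides unless it separates both the two initial vertices involved and the two final ones. Such a leaf would cross all the edges of $u$, which is impossible. It follows that a component $\gamma$ with stretches $u_iv_iu_{i+1}$ satisfies
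\[
\iota(\gamma,\lambda_x)=\lim_{j\to\infty}\frac{r(\gamma^j)}j=\sum_i\big(r(u_iv_iu_{i+1})-r(u_i)\big).
\]
For components without non-embedded blocks we use \eqref{eq-closed}. Thus we need only the tables of the words in $\calD$ and of the stored stretches. These take $O(\ell|\calD|+n/\ell)=O(n/\ell)$ operations.
\end{proof}

\subsection*{(R6) Apply a mapping class}
A mapping class or a change of triangulation is applied to a compressed curve by substitution and reduction. For an explicit curve the unreduced image may be far too long to write down.

\begin{lemma}\label{lem-rewrite}
Let $\psi$ be a homeomorphism between triangulated surfaces with boundary, given by a program of moderate size, and let $\gamma$ be explicit. The word length of $\psi(\gamma)$ can be computed in time $\Pol(\xi)\,n$. Its word can then be printed in time linear in $n$ plus that length.
\end{lemma}

\begin{proof}
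If $\ell=1$, use a moderate number of string operations per letter and apply \eqref{eq-absorb}. Otherwise form blocks and stretches as above, and compute the reduced images of all words in $\calD$. If every block is embedded, multiply and reduce their images.

In the remaining case we regard edges as properly embedded arcs in the compact surface. Let $\CT'$ be the preimage under $\psi$ of the target triangulation, placed so that it has no bigons with $\CT$. The dual trees of the lifts of $\CT$ and $\CT'$ have the same cyclically ordered set of ends.

Consider a non-embedded block $u$ on the axis of $\gamma$. Let $I^-$ be the interval of ends behind its first edge, and $I^+$ the interval beyond its last. No lifted edge of $\CT'$ separates two ends in $I^-$ and also two ends in $I^+$, since it would then contain a path with word $u$. So the convex hulls of $I^-$ and $I^+$ in the dual tree of $\CT'$ share no edge. All lines from $I^-$ to $I^+$ therefore leave the hull of $I^-$ at the same vertex $z(u)$.

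By planarity, $z(u)$ is the median of the two extreme points of $I^-$ and either extreme point of $I^+$. Extreme points are given by rays which always turn the same way, and these have small period. Their images are eventually periodic, and two distinct such rays diverge within the sum of their periods and preperiods. So the median can be found with a moderate number of string operations.

The intervals $I^-$ increase along the axis. Hence the vertices $z(u_i)$ appear in order on the axis in the new tree. The word from $z(u_i)$ to $z(u_{i+1})$ depends only on the stretch $u_iv_iu_{i+1}$, and is computed with a moderate number of string operations per block. We compute it for each stored stretch, which is fast by \eqref{eq-absorb}. The word of $\psi(\gamma)$ is the concatenation of these words, with no cancellation.
\end{proof}

\subsection*{(R7) Puncture a closed surface}
Let $S$ be closed and let $\alpha$ be an oriented essential simple curve of small word length. Choose $o\in\alpha$, and regard $\dot S=S\setminus o$ as a surface with one boundary component. Let $R$ be $S$ cut along $\alpha$. Put base points on its boundary components $\partial^+,\partial^-$, over one point of $\alpha\setminus o$. Write $c$ for either boundary loop, oriented like $\alpha$.

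A loop in $\dot S$ has the form $y_0|y_1|\cdots|y_r$. The \emph{syllables} $y_i$ are paths in $R$ between base points, written as reduced words in a spine, and the bars are crossings of $\alpha$. Passing to $S$ amounts to letting $c$ commute with the bars. A syllable is \emph{essential} if it is not a power of $c$.

Lift a base point to the universal cover of its component of $R$. The boundary components not containing this lift are linearly ordered, and $c$ shifts them. For each of the two base points, fix a half-open fundamental interval for this shift, bounded by components at small distance. An essential path $g$ is \emph{centred} if the lifts of both $g$ and $g^{-1}$ end in the relevant fundamental interval. Every essential syllable is uniquely $c^pgc^q$ with $g$ centred. Comparison with $c^{\pm\infty}$ determines $p$ and $q$ up to a small error, and a small number of further comparisons determines them exactly.

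By the conjugacy theorems for amalgams and HNN extensions \cite[IV.2]{LS}, a curve $\gamma$ with $r=\iota(\gamma,\alpha)>0$ has a \emph{normal form}
\[
g_1c^{k_1}\,|\,g_2c^{k_2}\,|\cdots|\,g_rc^{k_r}\,|\qquad\text{with all $g_i$ centred},
\]
unique up to cyclic permutation. Moving each $c^{k_i}$ to the $\partial^-$ side of its bar defines a curve $\dot\gamma$ in $\dot S$. If $r=0$, let $\dot\gamma$ be a representative in $R$.

We claim that computing these is fast. For compressed input we follow the usual scheme for free reduction \cite{Sch}. Store each variable as $y_0|W|y_r$, where $W$ is an alternating sequence of centred paths and powers of $c$; variables with fewer than two bars are stored as they are. When multiplying two variables, first multiply the two syllables which meet. If the result is essential, decompose it. Otherwise two bars disappear and we are left with $Wc^kW'$ in the middle. For centred $g,g'$, the path $gc^kg'$ is inessential only if $k=0$ and $g'=g^{-1}$. All further cancellation is therefore found by one comparison of $W^{-1}$ with $W'$, after which only the syllable at the junction needs decomposing. Each variable costs a small number of cuts and concatenations. Applying the same rule to the two ends of the final word gives the normal form.

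For explicit input, read the word onto a stack, reducing as we go. Whenever $|c^k|$ appears, delete it and append $c^k$ to the preceding syllable. To bound the cost, keep for each syllable other than $y_0$ the length of its longest common prefix with $c^{\pm\infty}$. Reading a letter raises the sum of these lengths by at most one. Deleting $|c^k|$ lowers it by the length of $c^k$. Appending $c^k$ to an essential syllable raises it only by a small amount, since the lift of that syllable still ends on the same boundary component. So the total cost is $\Pol(\xi)\,n$. Now decompose the syllables and treat the two ends as before.

\begin{lemma}\label{lem-puncture}
For nontrivial curves $\gamma,\beta$ in $S$ we have $\iota(\dot\gamma,\dot\beta)=\iota(\gamma,\beta)$. Moreover, $\dot\beta$ is simple, or a power of a simple curve, if and only if $\beta$ is.
\end{lemma}

\begin{proof}
Draw $\dot\gamma$, $\dot\beta$ and $\alpha\setminus o$ as geodesics for a complete hyperbolic metric on $\dot S$, and lift them to the universal cover of $S$. It suffices to show that the lifts of $\dot\gamma$ and $\dot\beta$ are embedded lines, any two of which meet at most once. Since syllables are essential, each crosses a lift of $\alpha$ at most once. The pieces between lifts of $\alpha$ are simply connected and convex. So the lifts are embedded, and two of them meet at most once in each piece.

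Suppose that two lifts meet at $z\ne z'$. Between these points they cross the same lifts of $\alpha$. Each such lift $\tilde\alpha$ is divided into intervals by the lifts of $o$. By the definition of centred paths, the interval used by a line is a monotone function of the boundary component through which it leaves the piece on the $+$ side of $\tilde\alpha$.

If our two lines used different intervals, their endpoints in that piece would be unlinked and they would leave it through different components. They could then not meet on that side of $\tilde\alpha$, although $z$ or $z'$ lies there. Thus they always use the same intervals. Their segments from $z$ to $z'$ are then homotopic in $\dot S$, which is impossible for distinct geodesics.
\end{proof}

It follows that $S(\gamma)$ is obtained from $\dot S(\dot\gamma)$ by filling in $o$, if $o$ is one of its punctures. Indeed, if a simple curve $\beta$ misses $\gamma$, then $\dot\beta$ misses $\dot\gamma$ and can be moved off $\dot S(\dot\gamma)$. In particular, $\gamma$ fills if and only if $\dot\gamma$ does.

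\section{Short arcs and short curves}\label{sec-short}

In this section $\Sigma$ has boundary and $\Gamma$ is a multicurve, given in a triangulation $\CT_0$. For points $z,z'$ in the universal cover, let $d(z,z')$ count with multiplicity the lifts of $\Gamma$ separating them. A point on a lift is regarded as lying on its right. Then $d$ is an invariant pseudometric which is additive along geodesics. It defines the \emph{length} $\|a\|$ of a piecewise geodesic path $a$. Geodesics minimise length in their homotopy classes, and a closed geodesic $\alpha$ has length $\iota(\Gamma,\alpha)$.

\subsection{Greedy systems}
Let $h(z)$ be the least length of a path from $z\in\Sigma$ to $*$. A loop at $*$ is \emph{tight} if every point $z$ on it divides it into two parts, the shorter of which has length $h(z)$.

Let $A$ be a system of simple geodesic loops at $*$ with disjoint interiors, and let $\Sigma_A$ be $\Sigma$ cut along $A$. Its boundary is convex and consists of \emph{sides} meeting at \emph{corners}. A path between corners is \emph{essential} if it is not homotopic into $\partial\Sigma_A$ relative to its endpoints. Let $m(A)$ be the least length of an essential path. A \emph{shortest arc} is a simple essential geodesic of that length.

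We call $A$ \emph{complete} if there is no essential path. The components of $\Sigma_A$ are then polygons with at most one cusp. We call $A$ \emph{greedy} if it is built from the empty set by repeatedly adding a shortest arc. A greedy system has $O(\xi)$ loops, since they are pairwise non-homotopic. This construction and the next lemma adapt the greedy loops of Erickson and Whittlesey \cite{EW} and the three-path argument of Thomassen \cite{Th}.

\begin{lemma}\label{lem-greedy}
Let $A$ be greedy and not complete. Then a shortest arc exists, all shortest arcs are tight, and $m(A)\le2|\Gamma|_{\CT'}$ for every triangulation $\CT'$.
\end{lemma}

\begin{proof}
By induction the loops of $A$ are tight. Every $z\in\Sigma_A$ is then joined to a corner, within $\Sigma_A$, by a path of length $h(z)$: follow a shortest path until it meets $\partial\Sigma_A$, and continue along that side. An essential path which is not tight is thus homotopic to a product of two shorter paths between corners. One of these is essential. So shortest arcs are tight.

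Order paths lexicographically by length and then by hyperbolic length, and let $b$ be a least essential path. Suppose that $b=b_1b_2b_3$, where $b_2$ is a loop based at a self-crossing. After reversing $b$, we may assume that $b_1$ is no greater than $b_3$. Then $b$ is homotopic to the product of $b_1b_2b_1^{-1}$ and $b_1b_3$. After straightening, both are strictly less than $b$, a contradiction. So $b$ is simple.

Finally, truncate the edges of $\CT'$ near the cusps and add loops around the cusps. A spanning tree of the resulting graph gives generators of $\pi_1(\Sigma,*)$ of length at most $2|\Gamma|_{\CT'}$. At each point $z$ where a generator crosses $A$, make a detour along $A$ to $*$ and back, of length $h(z)$ each way. This writes the generator as a product of paths between corners, none longer than the generator itself. If they were all inessential, then $A\cup\partial_0$ would carry $\pi_1(\Sigma,*)$. Its preimage in the universal cover would be connected, and $A$ would be complete.
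\end{proof}

\begin{proposition}\label{prop-greedy}
There is a fast algorithm which finds a complete greedy system and fills it in to a triangulation $\CT$ with
\begin{equation}\label{eq-short}
|\Gamma|_\CT\le\Pol(\xi)\cdot\min_{\CT'}|\Gamma|_{\CT'}.
\end{equation}
The translations between $\CT_0$ and $\CT$ have programs of moderate size. The algorithm can also be started from any greedy system already constructed.
\end{proposition}

\begin{proof}
Suppose that we have a greedy system $A$ inside a triangulation $\CT$, with $\log|\Gamma|_\CT$ moderate. We identify simple arcs between corners with normal arcs in $\Sigma_A$, by sliding each endpoint forward into the next side. For rational $x$ in the cone $\CA$ of $\Sigma_A$, let $F(x)$ be the weighted sum of the lengths of the components of $\lambda_x$, measured with their endpoints at the corners.

Slide the endpoints of the arcs of $\Gamma\cap\Sigma_A$ forward as well, to the next corner. This preserves the linking of endpoints. Hence $F$ is a sum of functions as in Lemma \ref{lem-convex}(1), and (R4) applies to it. To evaluate $F$, trace $\lambda_x$, translate its components to normal curves and arcs in $\CT_0$, and use Lemma \ref{lem-oracle}. We never rewrite $\Gamma$ itself.

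Choose two sides, possibly equal. Require that $x$ has total weight $2$ on them and vanishes on the other sides, so that the arcs of $\lambda_x$ have total weight $1$. There are at most four inessential simple normal arcs with ends on these sides. Each runs at most once around a boundary component, so its word $w$ has small length. To exclude it, require that one of the linear forms defining $\nu_w$ be nonpositive. The possible choices give a small number of polyhedra. Let $Q$ be their union.

All arcs of $\lambda_x$ are essential for $x\in Q$, and $Q$ contains every simple essential arc. So $Q$ is empty if $A$ is complete. Otherwise $\min_QF=m(A)$, and each rational minimiser consists of shortest arcs and of curves missing $\Gamma$. Find a minimiser by (R4), extract an arc by (R2), and insert it by (R3).

There are $O(\xi)$ insertions. By \eqref{eq-insert} and Lemma \ref{lem-greedy}, we have $|\Gamma|_\CT\le\xi^{O(\xi)}n$ throughout. Hence one moderate bound covers all the bit sizes, and the sizes of the translation programs add up to a moderate total.

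At the end, fill in $A$. A diagonal is no longer than the perimeter of its polygon. An arc to a cusp can follow an edge of $\CT'$ from the cusp to the boundary of the polygon, and then follow that boundary. Lemma \ref{lem-greedy} now gives \eqref{eq-short}.
\end{proof}

\begin{proposition}\label{prop-subsurface}
Given an essential curve $\gamma$, there is a fast algorithm which finds a triangulation in which $\partial\Sigma(\gamma)$ has small word length, and writes $\gamma$ as a word in a spine of $\Sigma(\gamma)$.
\end{proposition}

\begin{proof}
Consider the cone
\[
Z=\{x\in\CA: x_{\partial_0}=0,\ \iota(\gamma,\lambda_x)=0\}.
\]
Use (R4) to find $\mu_1,\dots,\mu_k\in Z$ spanning its linear hull. Then do the same for the cone $Z'\subset Z$ on which the intersection numbers with the $\mu_j$ also vanish.

The components of $\partial\Sigma(\gamma)$ lie in $Z'$. Any other essential simple curve $\beta\in Z$ is essential in a component of the complement of $\Sigma(\gamma)$, so the measured laminations crossing $\beta$ are dense in $Z$. If $\beta$ were in $Z'$, then by convexity $\iota(\beta,\cdot)$ would vanish on the cone generated by the $\mu_j$. This cone has interior in $Z$, so $\beta\notin Z'$. Tracing the points which span $Z'$ therefore gives exactly the essential components of $\partial\Sigma(\gamma)$, together with peripheral curves. Let $\mu$ be the sum of the former, each isotopy class taken once.

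The curves of $\mu$ cut the edges of $\CT_0$ into pieces. Keep one piece from each family of pieces which are parallel through rectangles. Together with $\mu$, these form a cell decomposition with $O(\xi)$ cells. After being pushed off $\mu$, the curve $\gamma$ crosses it at most $n$ times and $\mu$ crosses it $O(\xi)$ times. Contract edges until only the original vertices remain, delete redundant edges, and add diagonals. This gives a triangulation $\CT'$ with $|\gamma+n\mu|_{\CT'}\le\Pol(\xi)\,n$.

Proposition \ref{prop-greedy}, applied to $\gamma+n\mu$, thus gives $\CT$ with $|\mu|_\CT$ small and $|\gamma|_\CT\le\Pol(\xi)\,n$. Here $\mu$ is kept compressed, so its intersection numbers cost only moderate time. Rewrite $\gamma$ in $\CT$ by (R6). Cutting the triangles along $\mu$ gives small spines for the components of $\Sigma\setminus\mu$, immersed in the dual graph. Lift $\gamma$ to a closed path in one of them. That component is $\Sigma(\gamma)$, unless $\gamma$ is peripheral in it, in which case $\Sigma(\gamma)$ is the corresponding annulus.
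\end{proof}

\subsection{Breaking ties}
Suppose in this subsection that $\Gamma$ fills, and let $A$ be greedy and not complete. Then $m=m(A)$ is positive. There can be very many shortest arcs, but we will see that twisting accounts for nearly all of them.

Call a crossing of two arcs in $\Sigma_A$ \emph{marginal} if the two lifts which cross there have endpoints on a common boundary component of the universal cover.

\begin{lemma}\label{lem-four}
Let $b$ be a shortest arc and let $a$ be a tight simple geodesic loop contained in $\Sigma_A$. Then all but at most four crossings of $a$ and $b$ are marginal.
\end{lemma}

\begin{proof}
At a crossing $z$ we have $h(z)\le m/2$. If the inequality is strict, the shorter parts of $a$ and $b$ form a path of length less than $m$. This path is inessential, so $z$ is marginal.

The points with $h=m/2$ lie in one interval of $b$ and in at most two intervals of $a$, all of length zero. Let $I\subset b$ and $J\subset a$ be such intervals. Choose lifts to the universal cover of $\Sigma$ which cross at a point $z$. If $\theta\tilde J$ also crosses $\tilde I$, then $d(z,\theta z)=0$.

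The deck transformations with $d(z,\theta z)=0$ form a group. It has no essential element because $\Gamma$ fills, so it is trivial or generated by a peripheral element $\sigma$. If $\sigma$ preserved a lift of $\partial_0$, no lift of $\Gamma$ could separate that line from the orbit of $z$, and we would have $h(z)=0$. So $\sigma$ is parabolic. By Lemma \ref{lem-peripheral}(2), $I$ and $J$ cross at most twice.
\end{proof}

\begin{lemma}\label{lem-list}
There is a fast algorithm which finds a triangulation containing $A$ and a small list of simple essential arcs of small word length, such that every shortest arc is obtained from one of them by twisting about the boundary components of $\Sigma_A$.
\end{lemma}

\begin{proof}
The \emph{class} of an arc is its homotopy class when its endpoints may slide along $\partial\Sigma_A$. Przytycki \cite[Theorem 1.5]{Pr} proved that on a punctured hyperbolic surface, a family of pairwise non-homotopic essential simple arcs meeting pairwise at most $k$ times has $O_k(|\chi|^{k+1})$ members. An annulus has just one essential class. By Lemma \ref{lem-four}, the number of classes of shortest arcs is therefore small.

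Extend $A$ to a complete greedy system $B$ and fill it in to $\CT$. Let $b$ be a shortest arc, viewed as a normal arc, and lift it to join boundary components $\partial$ and $\partial'$ of the universal cover. The edges of its word which touch $\partial$ form a prefix, and those touching $\partial'$ form a suffix. By Lemma \ref{lem-four}, each loop of $B$ appears at most four times among the remaining edges. Between consecutive crossings with $B$, a simple arc crosses $O(\xi)$ edges. So, for some small $K$, the word of $b$ has a subword with at most $K$ letters whose first edge touches $\partial$ and whose last edge touches $\partial'$. This subword determines the class of $b$, up to the four choices of endpoints of these edges.

Only a small number of words with at most $K$ letters occur in shortest arcs. Indeed, the edges touching $\partial$ form a subtree of the dual tree which is a line with finite trees attached, with $O(\xi)$ edges per period. All arcs in the class of $b$ lift to the union of the subtrees for $\partial$ and $\partial'$ and the path, of length at most $K$, between them. The two subtrees share $O(\xi)$ edges, unless the component is an annulus. Up to deck transformations, this union contains only a small number of paths of length at most $K$.

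By Lemma \ref{lem-convex}(2) and (R4), we can decide whether a given word occurs in some minimiser of $F$ on $Q$. These minimisers consist of shortest arcs and peripheral curves, so the number of such words with at most $K$ letters is small. List them by extending one letter at a time. For each, form the four classes and keep those which are simple and essential. Finally, attach the ends of each class to corners in all ways which give a simple arc. Up to twisting there are $O(\xi^2)$ ways.
\end{proof}

\begin{proposition}\label{prop-candidates}
Let $\Gamma,\Gamma'$ be filling multicurves in surfaces with boundary $\Sigma,\Sigma'$. There is a fast algorithm which produces a small list of mapping classes $\Sigma\to\Sigma'$, with programs of moderate size, containing all those which take $\Gamma$ to $\Gamma'$.
\end{proposition}

\begin{proof}
We first single out one oriented shortest arc whenever $A$ is nonempty. Let $b$ be an arc in the list of Lemma \ref{lem-list}, with either orientation. Let $\tau_1,\tau_2$ be the left twists about curves parallel to the boundary components of $\Sigma_A$ where $b$ starts and ends. Omit $\tau_2$ if the two curves are isotopic.

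These curves are essential in $\Sigma$. They are not parallel to $\partial_0$ because they miss $A$, and they bound neither a disc nor a punctured disc because $b$ is essential. Hence they cross $\Gamma$.

Once $|k_i|$ exceeds a small threshold, increasing it by one adds a fixed positive multiple of the $i$-th twisting curve to the normal coordinates of $\tau_1^{k_1}\tau_2^{k_2}b$. So the parameters split into a small number of quadrants, half-lines and points, on each of which these coordinates are affine in $(k_1,k_2)$. The length tends to infinity with $|k_1|+|k_2|$. By the integer version of (R4), we can decide whether the family contains a shortest arc and, if so, find the one with $(k_1,k_2)$ lexicographically largest. This arc depends only on the family and not on its representative $b$. Among the oriented arcs so obtained, call \emph{preferred} the one leaving $*$ furthest to the left. We find it by comparing words. Its definition involves only $\Gamma$, $A$ and the orientation of $\Sigma$.

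Now choose $\partial_0$ and an oriented shortest arc $a_1$ for $A=\emptyset$. Adding preferred arcs one at a time gives a complete system $(a_1,\dots,a_k)$. The sizes stay moderate as in Proposition \ref{prop-greedy}. Make the same construction for $\Gamma'$, starting from every boundary component and from every oriented shortest arc in the list of Lemma \ref{lem-list}.

Suppose that $\phi(\Gamma)=\Gamma'$. After an isotopy, $\phi$ takes $*$ to the chosen point of $\phi(\partial_0)$. After composing with boundary twists, which are trivial as mapping classes, it takes $a_1$ to one of our starting arcs for $\Gamma'$. It then takes $(a_1,\dots,a_k)$ to the corresponding system. A complete system has only discs and punctured discs in its complement, so this determines $\phi$. To obtain the list, fill in the systems by the same rule, using the order of the corners at $*$. Keep those pairs for which matching the loops extends to an isomorphism of triangulations. The programs are given by (R3).
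\end{proof}

\subsection{Shortest closed curves}
A \emph{systole} of a filling curve $\gamma$ is an essential simple curve whose intersection number with $\gamma$ is least.

\begin{proposition}\label{prop-systole}
Suppose that $\Sigma$ has positive genus and one boundary component, and that $\gamma$ fills. Let $\CT$ be given by Proposition \ref{prop-greedy} for $\Gamma=\gamma$. There is a fast algorithm producing a small list of essential simple curves, of small word length in $\CT$, which contains all systoles.
\end{proposition}

\begin{proof}
Let $L\ge1$ be the length of a systole. Consider a connected graph in $\Sigma$ of total length less than $L$. Its embedded cycles are inessential, so it lies in a disc once the boundary of $\Sigma$ is capped off. It therefore carries a trivial or cyclic peripheral subgroup. In particular, every curve of length less than $L$ is inessential.

\subsubsection*{Systoles have small word length}
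Cut a systole $\alpha$ into three intervals in which all subsegments have length less than $L/2$. Cut a loop $a$ of the greedy system into two halves along which length is the variation of $h$. The crossings of one such interval $I$ with one half lie in a segment $J$ of that half of length less than $L/2$, because $h$ varies by less than $L/2$ on $I$. So $I\cup J$ carries a trivial or cyclic peripheral group. By Lemma \ref{lem-peripheral}(2), there are at most two such crossings. Thus $\alpha$ crosses $a$ at most twelve times, and $|\alpha|_\CT\le K$ for a small $K$.

\subsubsection*{Words which a systole can use}
Set $\delta=L/7$. Given a word $w$, lift it to the universal cover. Let $N(w)$ count the lifts of $\gamma$ which cross all its edges. Let $D(w)$ count those which miss its first and last edges and separate them. Extending $w$ can only decrease $N$ and increase $D$. Call $w$ \emph{cheap} if it has at most $K$ letters and $D(w)\le\delta$. A segment of length at most $\delta$ has a word with $D\le\delta$. Hence the word of a systole is a product of at most seven cheap words. We claim that the number of cheap words is $O(\xi^2K^5)$.

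Call a cheap word \emph{heavy} if $N(w)>\delta$. Subwords of heavy words are heavy. We count heavy words by the method of special factors \cite{Ca}, calling a word \emph{special} if it has two heavy one-letter extensions forwards. A word $u$ cannot have four heavy extensions by one letter at each end. Indeed, if $w$ enters $u$ from the left and leaves to the right, and $w'$ does the opposite, then $N(w)\le D(w')$. It follows that deleting the first letter is injective on special words. So there are $O(\xi)$ special words of each length, and $O(\xi K^2)$ heavy words in all.

Now let $w$ be cheap and not heavy. Let $w^-$ be its shortest prefix and $w^+$ its shortest suffix with $N\le\delta$. Each is a letter or a one-letter extension of a heavy word, so there are $O(\xi^2K^4)$ possible pairs $(w^-,w^+)$. We show that each pair belongs to $O(K)$ words.

A lift of $w^-$ selects a side of every lift of $\gamma$, namely the side containing the first edge of $w^-$ which that line misses. A lift of $w^+$ selects the side containing the last edge of $w^+$ which the line misses. If there is no such edge, select the left side. Inside a lift of $w$, the two selections disagree on at most
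\[
N(w^-)+N(w^+)+D(w)\le3\delta
\]
lines. To see this, discard the lines counted by $N(w^-)$ and $N(w^+)$. If a remaining line crosses the first or last edge of $w$, then all the edges it misses are on one side, and the selections agree. If it crosses neither, they disagree exactly when it is counted by $D(w)$.

Let $w_1,w_2,\dots$ be the cheap words with a given pair $(w^-,w^+)$. Lift them to start with the same lift of $w^-$. They end in translates $\theta_i\tilde w^+$, where $\theta_1=1$. The selections of two such translates disagree on at most $6\delta$ lines. Moreover, the selection of $\tilde w^+$ differs on only finitely many lines from the sides containing a point $z$ of its last edge. For $\theta=\theta_i\theta_j^{-1}$ we deduce that
\[
d(z,\theta^kz)\le6\delta k+O(1)\qquad(k\to\infty).
\]
So $\iota(\gamma,\theta)<L$ and $\theta$ is inessential. By Lemma \ref{lem-peripheral}(1), all the $\theta_i$ belong to one cyclic peripheral group. They move an edge of the dual tree by at most $2K$, so there are $O(K)$ of them. Since $\theta_i$ determines $w_i$, the claim follows.

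\subsubsection*{The search}
Rewrite $\gamma$ in $\CT$, which is fast by \eqref{eq-short} and (R6). The number $D(w)$ is a sum of $O(K^2)$ subword counts in $\gamma^{\pm1}$, according to where a line enters the strip of triangles along $w$ and where it leaves on the other side. So we can compute it by (R1).

Starting from single letters and extending forwards, generate the words with at most $K$ letters in order of nondecreasing $D$. Stop when their number reaches the bound in the claim. All cheap words have then appeared, although we did not need to know $L$. Form all products of at most seven of the generated words, and keep those which are closed, essential and simple.
\end{proof}

\section{The algorithms}\label{sec-alg}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Trivial curves and powers of boundary components are recognised by (R1) and (R7), and the type of the latter is given by the exponent. Assume that $\gamma$ and $\eta$ are essential. Proposition \ref{prop-subsurface} finds $\Sigma(\gamma)$ and $\Sigma(\eta)$ and writes the curves in them. If $\Sigma$ is closed, we apply it after puncturing by (R7) along a standard curve, and then fill the puncture back in. If the two subsurfaces are not homeomorphic, or if only one of the curves fills, the answer is no.

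\subsection*{Step 1: Filling curves in a surface with boundary}
Proposition \ref{prop-candidates} gives a small list of candidates $\phi$. For each, compute the word length of $\phi(\gamma)$ by (R6). If it equals that of $\eta$, compute the word and compare the two cyclic words. This lists all $\phi$ with $\phi(\gamma)=\eta$.

\subsection*{Step 2: Curves which do not fill}
List the mapping classes $\Sigma(\gamma)\to\Sigma(\eta)$ which take $\gamma$ to $\eta$. For annuli there is one if the exponents agree in absolute value, and none otherwise. For other subsurfaces use Step 1.

Such a map extends to $\Sigma$ if and only if its action on boundary curves preserves membership in $\partial\Sigma$ and matches the complementary components, respecting their genus and number of boundary components. These conditions are checked on small cell decompositions. If they hold, choose small homeomorphisms between the complementary components and glue. The images of paths to the boundary, which are needed for the gluing, are read off by cyclically reducing the images of the boundary loops. Every mapping class taking $\gamma$ to $\eta$ restricts to a member of our list, so the curves are of the same type exactly when some member extends.

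\subsection*{Step 3: Filling curves in a closed surface}
By Lemma \ref{lem-puncture}, every systole $\alpha$ of $\gamma$ gives a systole $\dot\alpha$ of $\dot\gamma$. Proposition \ref{prop-systole} therefore gives a small list of simple curves containing the systoles of $\gamma$. It also gives coordinates in which these curves have small word length and $\gamma$ has been rewritten. Do the same for $\eta$. Any $\phi$ with $\phi(\gamma)=\eta$ takes systoles to systoles. So it suffices to find, for each pair $\alpha,\alpha'$ of oriented curves from the two lists, all such $\phi$ with $\phi(\alpha)=\alpha'$.

Compute the normal forms of $\gamma$ along $\alpha$ and of $\eta$ along $\alpha'$. With the notation of (R7), consider the multicurve
\[
\Gamma=\sum_{i=1}^r c\,g_i\,c\,g_i^{-1}
\]
in the cut surface $R$. Its terms are unchanged, as curves, if $g_i$ is multiplied by powers of $c$. Hence it depends only on $\gamma$ and $\alpha$. Each component of $R$ has positive genus, and each essential simple curve in it is crossed by some $g_i$. By Lemma \ref{lem-peripheral}(1), the terms of $\Gamma$ are essential and fill every component of $R$.

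In the explicit case $\Gamma$ has total length $\Pol(\xi)\,n$. In the compressed case it has polynomially many distinct terms. Indeed, apart from the syllable which closes up the cyclic word, each $g_i$ arises at the junction of the lowest variable containing both its bars. The weights are found by counting occurrences of variables. Define $\Gamma'$ in $R'$ from $\eta$ in the same way.

Apply Proposition \ref{prop-candidates} to the one or two components of $R$. We obtain a small list of maps $\psi\colon R\to R'$, and keep those respecting the labels $\partial^\pm$. Each induces, at each base point, an increasing bijection of the ordered sets in (R7) which commutes with $c$. Compose $\psi$ with boundary twists so that one chosen member of each fundamental interval is sent into the corresponding fundamental interval. For every centred $g$ we then have
\begin{equation}\label{eq-centred}
\psi(g)=c^pg'c^q\qquad\text{with $g'$ centred and $|p|,|q|\le1$.}
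\end{equation}
Glue $\psi$ to a homeomorphism of $\Sigma$ taking $(\alpha,o)$ to $(\alpha',o')$. Every $\phi$ we are looking for equals $\tau^k\psi$ for some $\psi$ in the list and some $k\in\BZ$, where $\tau$ is the twist about $\alpha'$.

If $\tau^k\psi(\gamma)=\eta$, then by uniqueness of normal forms the centred parts of the $\psi(g_i)$ are those of $\eta$. In the explicit case, \eqref{eq-centred} then bounds the word length of $\psi(\dot\gamma)$ by $\Pol(\xi)\,n$. Use Lemma \ref{lem-rewrite} to discard those $\psi$ which violate this bound. For the others, and for all $\psi$ in the compressed case, compute $\psi(\dot\gamma)$ and from it the normal form of $\psi(\gamma)$.

Let $k_i$ be the exponents in that normal form, and let $\epsilon_i=\pm1$ be the directions of its crossings with $\alpha'$. With a suitable sign convention, $\tau^k$ adds $\epsilon_ik$ to $k_i$. It therefore adds $rk$ to $\sum\epsilon_ik_i$. Since $r>0$, comparison with the same sum for $\eta$ leaves at most one possible $k$. In the explicit case it also gives $r|k|\le\Pol(\xi)\,n$. Apply this twist and compare the two cyclic normal forms.

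We have composed a fixed number of fast algorithms, each run for a small number of choices. This gives both bounds in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-aut}]
By the Dehn--Nielsen--Baer theorem \cite{FM}, we have $\Out(\pi_1(\Sigma))\cong\Map^\pm(\Sigma)$. So Theorem \ref{thm-main} decides whether the automorphism exists, and gives one taking $\gamma$ to a conjugate of $\eta$.

Whenever the algorithm replaces a word by a conjugate, the conjugator is at hand. In (R1) and (R7) it is a prefix of a word being processed, up to a power of $c$. In Lemma \ref{lem-rewrite} it is the image of a prefix followed by the path to the vertex $z(u_1)$. Record these conjugators as programs and carry them through the later substitutions. This increases the running time by at most a small factor. Composing with the resulting inner automorphism gives $\phi$ with $\phi(\gamma)=\eta$.
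\end{proof}

\end{document}
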